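\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Unstable radial modes of excited black holes\\ in scalar-Einstein-Gau\ss-Bonnet gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the radial modes of static, spherically symmetric black holes in
scalar-Einstein-Gau\ss-Bonnet theory. The coupling function is arbitrary, and the
backreaction of the scalar field is kept in full. We assume that the standard
no-ghost and hyperbolicity conditions for radial and axial perturbations hold.
We prove that a black hole has at least as many unstable radial modes as its scalar
field has critical points outside the horizon, and one more if its scalar charge
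vanishes. In particular, a scalarized black hole with $n$ nodes has at least $n$
unstable modes. The instability of the excited branches, previously found numerically
for particular couplings, therefore cannot be removed by any choice of the coupling
function. Radially stable hair is strictly monotonic and carries a non-zero scalar charge.
\end{abstract}

\tableofcontents

\section{Introduction}

Gravitational wave detectors now observe black holes as they settle down after a
merger \cite{LIGO}. A solution of an alternative theory of gravity can be the end
point of such an event only if it has no rapidly growing mode. When a theory has many
black hole solutions, the first task is thus to find out which of them are stable.

Scalar-Einstein-Gau\ss-Bonnet (sEGB) theory is a prominent example. It contains a
free coupling function $f(\phi)$. An exponential coupling gives dilatonic black holes
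\cite{Kanti}. Couplings with a quadratic leading term give scalarized black holes
\cite{DY,Silva,ABK}, which form infinitely many branches, labelled by the number $n$
of nodes of the scalar field.

Bl\'azquez-Salcedo et al.\ \cite{BDKY,Review} computed the radial modes of these
branches numerically, for two couplings and up to $n=5$. They found $n+1$ unstable
modes on the excited branches, while the stability of the fundamental branch depended
on the coupling. Later work showed that a quartic term in $f$ can stabilize the
fundamental branch \cite{MI,Silva2}. The solutions with one and two nodes remained
unstable in the cases examined \cite{MI}. Radial stability has since been studied for
nonlinear scalarization \cite{Nonlinear} and with an additional Ricci coupling
\cite{MMT,Parida}. Conditions for the absence of ghost and gradient instabilities are
known for general couplings \cite{KMS1,KMS2,MMT}, but they concern short wavelengths
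and do not detect the modes in question.

To our knowledge, the instability of the excited black holes has been established only
case by case and numerically. This leaves open whether a suitable $f$ could stabilize
them, as it does for $n=0$. Nodes alone do not imply an instability. Indeed, scalarized
neutron stars with one node and without unstable radial modes have been found in
scalar-tensor theory \cite{MO}.

Here we settle the question for all coupling functions and all $n$, without expanding in
the coupling or in the amplitude of the hair. We use a multiple of the radial derivative
of the scalar field as a test function. This idea is familiar from semilinear elliptic
equations in flat space (see e.g.\ \cite{CC,Villegas}), where it rests on translation
invariance. A black hole background has no such invariance, and in sEGB theory the
backreaction changes even the principal part of the perturbation equation. The new
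ingredients are an explicit multiplier, an exact identity for the resulting test function,
and a sign estimate that holds on the whole domain of hyperbolicity.

Section 2 sets up the backgrounds and their radial perturbations. Section 3 states and
proves the bound on the number of unstable modes and applies it to the scalarized
solutions. Section 4 contains our conclusions.

\section{Radial modes: general formalism}

\subsection{The backgrounds}

We use the conventions of \cite{Review},
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[R-2\nabla_\mu\phi\nabla^\mu\phi
+\lambda^2f(\phi)\,{\cal R}^2_{GB}\Big],\qquad \Psi\equiv4\lambda^2f(\phi),
\label{action}
\end{equation}
where $f$ is any smooth function. A spherically symmetric metric has the form
$g_{ab}dx^adx^b+r^2d\Omega^2$. Let $\nabla_a$, $\Box$ and $\mathsf K$ be the covariant
derivative, the wave operator and the Gaussian curvature of $g_{ab}$, and define
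\[
z=1-\nabla r\cdot\nabla r,\qquad h=1-\frac{\nabla r\cdot\nabla\Psi}{r},\qquad
\Sigma_{ab}=g_{ab}-\nabla_a\nabla_b\Psi .
\]
The field equations then read
\begin{align}
2rh\,\nabla_a\nabla_br&=z\Sigma_{ab}
-r^2\big[2\nabla_a\phi\nabla_b\phi-g_{ab}(\nabla\phi)^2\big],\label{E1}\\
r^2h\,\mathsf K&=r\big(\Sigma^a{}_a\Box r-\Sigma^{ab}\nabla_a\nabla_br\big)
+r^2(\nabla\phi)^2,\label{E2}\\
\Box\phi+\frac2r\nabla r\cdot\nabla\phi&=-\frac{\Psi_\phi}{16}{\cal R}^2_{GB},\qquad
{\cal R}^2_{GB}=\frac8{r^2}\big(z\mathsf K+2\det\nabla^a\nabla_br\big).\label{E3}
\end{align}
For the static Ansatz
\begin{equation}
ds^2=-N(r)^2dt^2+\frac{dr^2}{y(r)^2}+r^2d\Omega^2,\qquad\phi=\phi(r),
\end{equation}
they are equivalent to Eqs.~(3)--(6) of \cite{BDKY}. A prime will denote the derivative
with respect to proper radial distance, $y\,d/dr$, and a dot will denote $r\,d/dr$. We
write $g$ and $j$ for the eigenvalues of $\Sigma^a{}_b$, so that
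\[
g=\Sigma^t{}_t=1-\frac{N'\Psi'}N,\qquad j=\Sigma^r{}_r=1-\Psi'',\qquad
h=1-\frac{y\Psi'}r,\qquad z=1-y^2 .
\]

By a \emph{black hole} we mean a solution on $r>r_H$ with the usual boundary behaviour.
The functions $N^2$, $y^2$, $\phi$ are smooth in $r$ up to $r_H$, where $N^2$ and $y^2$
have simple zeros. At infinity they have differentiable expansions in $1/r$, with
$N,y\to1$ and $\phi=\phi_\infty+D/r+\dots$. Here $D$ is the scalar charge, and
$\phi_\infty$ is arbitrary.

Eliminating the curvature from (\ref{E3}) with (\ref{E1}) and (\ref{E2}) gives
\begin{equation}
\Box\phi+\frac2r\nabla r\cdot\nabla\phi+\frac{\Psi_\phi}{4r^4}
\left[\frac{3z^2gj}{h^2}+\frac{2z(j-g)r^2\phi'^2}{h^2}-\frac{r^4\phi'^4}{h^2}
+\frac{2zr^2\phi'^2}{h}\right]=0 .
\label{S}
\end{equation}
This form also holds to first order for time-dependent perturbations, because
$\partial_t\phi$ and the off-diagonal components enter only quadratically. The
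derivatives of the left-hand side with respect to $\nabla^r\nabla_r\phi$ and
$\nabla^t\nabla_t\phi$ are
\begin{equation}
A=1-\frac{z\Psi_\phi^2\,(3zg+2r^2\phi'^2)}{4r^4h^2},\qquad
T=1-\frac{z\Psi_\phi^2\,(3zj-2r^2\phi'^2)}{4r^4h^2}.
\label{AT}
\end{equation}
We call a black hole \emph{hyperbolic} if
\begin{equation}
g>0,\quad j>0,\quad h>0,\quad A>0,\quad T>0\qquad\text{for all }r\ge r_H .
\label{hyp}
\end{equation}
The first three inequalities are the no-ghost and gradient conditions of the axial channel
\cite{KMS1}, see Eqs.~(3.4), (3.6) and (3.8) of \cite{MMT}. The last two are the same
conditions for the radial mode, as Eq.~(\ref{master}) will show. From now on we assume
(\ref{hyp}), and that $\phi$ is not constant.

The following dimensionless quantities will be used throughout:
\begin{equation}
\begin{gathered}
\nu=\frac{\dot N}N,\quad x=\nu-1,\quad q=\dot\phi,\quad \zeta=\frac z{2y^2},\quad
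b=1-h,\quad s=\frac1h,\quad \beta=sb=s-1,\\
\rho=sg,\quad\tau=sj,\quad\kappa=\beta\zeta,\quad\eps=\beta\kappa,\quad Z=1+\kappa,\\
p=\zeta\rho,\quad w=\tfrac12sq^2,\quad Q=w/\zeta,\quad\Pi=1+h\nu .
\end{gathered}
\label{defs}
\end{equation}
By definition $g=1-b\nu$, and the $tt$ component of (\ref{E1}) is $\nu=p+w$. Hence
\begin{equation}
\rho=1-\beta x,\qquad\rho Z=s-\beta w,\qquad gZ=1-bw,\qquad h\nu Z=\zeta+hw .
\label{alg}
\end{equation}
Wherever $q\neq0$, Eq.~(\ref{AT}) becomes
\begin{equation}
A=1-\eps-\frac{3\eps p}{2w},\qquad T=1+\eps-\frac{3\kappa^2\tau}{2w}.
\label{AT2}
\end{equation}
The $rr$ component of (\ref{E1}), the definition of $j$, and Eq.~(\ref{E2}) give, in this order,
\begin{equation}
\frac{\dot y}y=\zeta\tau-w,\qquad\dot b=h(1-\tau)+b(\zeta\tau-w),\qquad
(y\Pi)^{\displaystyle\cdot}=-yh(\nu^2+2w).
\label{flow}
\end{equation}
The first of these implies $\dot z\ge-\tau z$. Since $z(r_H)=1$, we have $z>0$ everywhere.
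Thus $\zeta$, $p$, $\nu$ and, by (\ref{alg}), $Z$ are positive.

We need one further property of the background. Let $Y=y(1+b\zeta)$. From (\ref{alg})
and (\ref{flow}),
\[
\dot Y=yh\zeta(1-Q),\qquad yY\Pi-1=y^2h\zeta\,(Q-1-h\beta^2\nu).
\]
The product $yY\Pi$ tends to $1/2$ at the horizon. At a first radius where it equals $1$
we would have $Y>0$ and $Q\ge1$, and so $\dot Y\le0$. As $y\Pi$ is positive and strictly
decreasing, the product would have a negative derivative there, which is impossible.
Therefore
\begin{equation}
Q<1+h\beta^2\nu\qquad\text{for all }r>r_H .
\label{apriori}
\end{equation}

At the horizon $g=j$, and (\ref{S}) gives
\begin{equation}
\phi''=-\frac{3\Psi_\phi g^2}{8r_H^4},\qquad g=1+\frac{3\Psi_\phi^2g^2}{8r_H^4},\qquad
A^2=T^2=1-\frac{24\lambda^4f_\phi^2}{r_H^4}.
\label{hor}
\end{equation}
So (\ref{hyp}) includes the known existence condition $r_H^4>24\lambda^4f_\phi^2$
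\cite{DY}. If $\Psi_\phi$ vanished at the horizon, uniqueness for the regular solution of
(\ref{E3}) on the given metric would make $\phi$ constant. Hence $q\ne0$ and $g>1$ at the
horizon, and $b<0$ just outside it. Likewise $\phi$ cannot be constant on an interval,
since there ${\cal R}^2_{GB}=12z^2/r^4>0$ would force $\Psi_\phi=0$.

\subsection{Radial perturbations}

Radial perturbations are known to obey a single master equation \cite{KMS2,BDKY,MMT}.
We derive it here in the form needed below. We keep the metric diagonal and set
$\delta g_{rr}=2\chi g_{rr}$. The off-diagonal component of (\ref{E1}) is the time
derivative of
\begin{equation}
2rh\Big(\delta r'-\frac{N'}N\delta r-y\chi\Big)
+z\Big(\delta\Psi'-\frac{N'}N\delta\Psi-\Psi'\chi\Big)+2r^2\phi'\delta\phi=0 .
\label{con}
\end{equation}
This constraint holds for every mode $\propto e^{-i\omega t}$ with $\omega\neq0$, and we
impose it on static perturbations as well. The coefficient of $\chi$ is $-2rhyZ\neq0$.

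\begin{itemize}\item The gauge $\delta r=0$\end{itemize}

Let $\delta\phi=\psi$. Then (\ref{con}) fixes $\chi$, and the $tt$ component of (\ref{E1})
fixes $\delta(N'/N)$. Up to terms with fewer derivatives, these relations give
$\delta(\nabla^r\nabla_r\phi)=\psi''/Z$ and
$\delta(\nabla^t\nabla_t\phi)=-\partial_t^2\psi/(N^2Z)$. The linearization of (\ref{S}) is
therefore
\begin{equation}
\frac1Z\Big(A\psi''-\frac T{N^2}\partial_t^2\psi\Big)+C_1\psi'+C_0\psi=0 ,
\label{pre}
\end{equation}
with coefficients that are smooth for $r>r_H$, also at the zeros of $q$.

Every solution of (\ref{pre}) solves all the linearized equations. To see this, write the
four-dimensional Einstein and scalar equations as $\cE_{\mu\nu}=0$ and $\cE=0$. They obey
the identity $\nabla^\mu\cE_{\mu\nu}=-2\cE\nabla_\nu\phi$. Take an arbitrary $\psi(t,r)$
and determine the metric as above. The $t$ component of the identity shows that the
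linearized $rr$ component of (\ref{E1}) is independent of time. That component is a purely
radial differential operator acting on the arbitrary function $\psi$, so it vanishes
identically. The $r$ component of the identity then gives
$\delta\cE^\theta{}_\theta=q\,\delta\cE$. Consequently the left-hand side of (\ref{pre})
equals $\delta\cE+\kappa\,\delta\cE=Z\,\delta\cE$, and the claim follows.

\begin{itemize}\item The gauge $\delta\phi=0$\end{itemize}

To find $C_0$ and $C_1$ it suffices to consider static perturbations on an interval where
$q\neq0$. There we may set $\delta\phi=0$ and $\delta r=rX$, which is gauge equivalent to
$\psi=-qX$. In this gauge $f_{\phi\phi}$ does not appear explicitly. The constraint
(\ref{con}) becomes
\begin{equation}
Z\chi=\dot X-xX .
\label{con2}
\end{equation}
With $\sigma=(r/y)\,\delta(N'/N)$, the variations are
\begin{equation}
\begin{gathered}
\delta\ln|\phi'|=-\chi,\qquad\delta\ln y=\nu X+\kappa\chi,\qquad
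\delta\ln z=-(\rho+Q)X-\beta\chi,\\
\delta\ln(rh)=\rho X+(\beta-\eps)\chi,\qquad\delta j=2(1-j)\chi+b\dot\chi,\qquad
\delta g=b(\nu\chi-\sigma).
\end{gathered}
\label{var}
\end{equation}
Varying the $tt$ equation $2rhy\,N'/N=zg+r^2\phi'^2$ gives
\begin{equation}
Z\sigma=(2w-\nu^2-2\rho\nu)X-\big[\nu(\beta-\eps)+\beta p+2w\big]\chi .
\label{sigma}
\end{equation}

On the background, Eq.~(\ref{S}) multiplied by $r/(y\phi')$ reads
\begin{equation}
\begin{gathered}
(\ln|\phi'|)^{\displaystyle\cdot}+\nu+2+S_1+S_2+S_3+S_4=0,\\
S_1=\frac{3\kappa\tau p}{2w},\qquad S_2=\kappa(\tau-\rho),\qquad
S_3=-\frac{\beta w}2,\qquad S_4=\kappa ,
\end{gathered}
\label{Sn}
\end{equation}
where the $S_i$ come from the four terms in the bracket of (\ref{S}). By (\ref{var}), the
variation of (\ref{S}) in the same normalization is
\[
-A\dot\chi+T\sigma+\big[2x-(2+4\rho+2Q)S_1-(3\rho+Q)S_2+(2-2\rho)S_3-(1+2\rho+Q)S_4\big]X
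\]
plus a multiple of $\chi$. We insert (\ref{sigma}) and use $\kappa\rho=\beta p$,
$\kappa Q=\beta w$ and $1-\rho=\beta x$. The result has the form
\begin{equation}
\begin{gathered}
-\frac AJ\,(J\chi)^{\displaystyle\cdot}+UX,\\
U=\frac TZ(2w-\nu^2-2\rho\nu)+2x
-\tau\Big[3\kappa(1+2\rho)\frac pw+\beta(6p+w)\Big]-x\big[\eps+\beta^2(3p+2w)\big].
\end{gathered}
\label{U}
\end{equation}

The integrating factor $J$ follows from the conserved symplectic product. The static
equations derive from the Lagrangian $N(1+r'^2-r^2\phi'^2)+2rr'N'+z\Psi'N'$ per unit
proper length. Its momenta are $\pi_N=2ry+z\Psi'$ and $\pi_r=2Ny\Pi$, and the constraint
(\ref{con}) says that $N\delta\pi_N=\pi_r\delta r$. For two solutions with $\delta\phi=0$
the quantity
\[
\delta_1\pi_r\,\delta_2r+\delta_1\pi_N\,\delta_2N-(1\leftrightarrow2)
=2Nr\big[\delta_1(y\Pi)X_2-\delta_2(y\Pi)X_1\big]
\]
is therefore constant. By (\ref{var}) and (\ref{sigma}), the coefficient of $\chi$ in
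$\delta(y\Pi)$ is
\[
y\Big[\kappa+h\nu(\beta-\eps)-\frac hZ\big(\nu(\beta-\eps)+\beta p+2w\big)\Big]
=\frac{yh}Z(3\eps p+2\eps w-2w)=-\frac{yq^2A}Z .
\]
Thus $Nryq^2(A/Z)(\chi_1X_2-\chi_2X_1)$ is constant. On the other hand, (\ref{con2}) and
(\ref{U}) imply that $(Jr/N)(\chi_1X_2-\chi_2X_1)$ is constant. So we may take
\begin{equation}
J=\frac{N^2yq^2A}{Z}=\frac{N^2r^2\phi'^2A}{yZ}.
\label{J}
\end{equation}

In terms of $\psi$ the conserved quantity is $Nr^2AZ^{-2}(\psi_1'\psi_2-\psi_2'\psi_1)$.
Hence (\ref{pre}) takes the Sturm--Liouville form
\begin{equation}
\mathcal K\,\partial_t^2\psi=-\cH\psi,\qquad
\cH\psi=-(\mathcal G\psi')'+\mathcal U\psi,\qquad
\mathcal K=\frac{r^2T}{NZ^2},\qquad\mathcal G=\frac{Nr^2A}{Z^2},
\label{master}
\end{equation}
with $\mathcal U$ smooth for $r>r_H$. The variation of (\ref{S}) is gauge invariant.
Comparing its two expressions, we find for every function $X(r)$, with $\chi$ given by
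(\ref{con2}),
\begin{equation}
\cH(qX)=\frac{Ny^2q}{Z}\Big[UX-\frac AJ(J\chi)^{\displaystyle\cdot}\Big]
\qquad\text{where }q\neq0 .
\label{key}
\end{equation}

\subsection{Asymptotic behaviour}

We introduce the tortoise coordinate $dR^*=\sqrt{T/A}\,dr/(Ny)$, which covers the whole
real line, and set $\tilde\psi=C\psi$ with $C=r(AT)^{1/4}/Z$. The modes of (\ref{master})
then obey
\begin{equation}
-\frac{d^2\tilde\psi}{dR^{*2}}+V\tilde\psi=\omega^2\tilde\psi,\qquad
V=\frac{\mathcal U}{\mathcal K}+\frac1C\frac{d^2C}{dR^{*2}}.
\label{schr}
\end{equation}

The potential decays at both ends. For large $r$, the choice $\psi=1$ gives
$\chi=O(r^{-1})$ and $\delta(N'/N)=O(r^{-2})$, whence $\mathcal U/\mathcal K=O(r^{-4})$
and $V=O(r^{-3})$. At the horizon $A$, $T$ and $Z$ are smooth positive functions of $r$,
with $A-T=O(N^2)$. Moreover $q\ne0$ there, and $U=-T\nu^2/Z+O(N^{-2})$. We apply
(\ref{key}) to $X=N/r$, for which $\chi=0$, and obtain
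\[
\mathcal U=\frac{r^2N'^2}{NZ^2}(A-T)+O(N)=O(N).
\]
Thus $V=O(N^2)$, which is exponentially small as $R^*\to-\infty$.

The operator in (\ref{schr}) is therefore self-adjoint on $L^2(\mathbb R)$, with essential
spectrum $[0,\infty)$. A negative eigenvalue $-\omega_I^2$, $\omega_I>0$, has an
eigenfunction that behaves as $e^{-\omega_I|R^*|}$ at both ends. With $\omega=i\omega_I$ it
is ingoing at the horizon, outgoing at infinity, and grows as $e^{\omega_It}$. These are
the unstable radial modes of \cite{BDKY,Review}.

\section{Unstable modes of black holes in scalar-Einstein-Gau\ss-Bonnet gravity}

We can now state our result.

\medskip\noindent\textbf{Theorem.} \emph{Let $f$ be any smooth coupling function, and
consider a hyperbolic black hole of the theory (\ref{action}) with a non-constant scalar
field. If $d\phi/dr$ vanishes at $m$ distinct radii outside the horizon, then the black
hole has at least $m$ linearly independent unstable radial modes. If its scalar charge $D$
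is zero, it has at least $m+1$.}

\medskip
For the proof we construct a function $\psi_*$ that vanishes at the horizon and at the
critical points of $\phi$, and satisfies $\psi_*\cH\psi_*<0$ everywhere else.

\subsection{The test function}

We set
\begin{equation}
\psi_*=qX,\qquad\frac{\dot X}X=x+\frac{Z\Lambda}A,\qquad X>0,\qquad
\Lambda=3-\frac12b\,\Pi^2 .
\label{trial}
\end{equation}
Both $X$ and $\psi_*$ are smooth on $r>r_H$, and (\ref{con2}) gives $A\chi=\Lambda X$.

The choice of $\Lambda$ can be understood as follows. For a test field on the
Schwarzschild metric, the constant $\Lambda=3$ gives $\psi_*=Nr^3d\phi/dr$. The coupling
function then drops out, and $\cH\psi_*=-N^3(\nu^2+2)\psi_*$. With backreaction there are
further terms proportional to $\tau$, which contains $f_{\phi\phi}$ and can be large. The
second term of $\Lambda$ is designed to control them.

We now evaluate (\ref{key}). From (\ref{flow}) and $\dot\zeta=-(1+2\zeta)\dot y/y$ we get
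\[
Z\,(\ln yZ)^{\displaystyle\cdot}=s\zeta(1-\tau)+(\zeta\tau-w)(1-\beta+\eps)
=Z(\nu-2\kappa\tau+\beta w)-2wT ,
\]
where we used $s\zeta=Z\nu-w$. Together with (\ref{Sn}), (\ref{J}) and (\ref{trial}) this gives
\[
\Big(\ln\frac{JX}A\Big)^{\displaystyle\cdot}
=-3-\frac{3\kappa\tau p}w-2\eps x+\frac{2wT}Z+\frac{Z\Lambda}A .
\]
Let us abbreviate
\[
\gamma=g-1=-b\nu,\qquad\mu=h\nu,\qquad P=\tfrac12h\Pi^2,\qquad L=\Lambda-3=-\beta P .
\]
Writing $L=-\frac12(b/y^2)(y\Pi)^2$ and using (\ref{flow}), we find
\[
-\dot\Lambda=P(1-Z\tau)+\gamma\mu\Pi+Lw\Big(\frac{4h}\Pi-1\Big).
\]
Finally, $\Lambda-1-2\rho=\beta(2x-P)$ and $3\kappa\beta\tau p/w=2\rho(1+\eps-T)$.
Collecting terms, we arrive at the exact identity
\begin{equation}
\cH\psi_*=\frac{Ny^2}Z\,\cR\,\psi_*\qquad\text{where }q\ne0,
\label{ident}
\end{equation}
with
\begin{equation}
\cR=-\frac{T\,\Xi}Z+2\rho(2x-P)(1+\eps-T)-c\tau+\Theta
+x\eps(2\Lambda-1)-x\beta^2(3p+2w)-\frac{Z\Lambda^2}A
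\label{R}
\end{equation}
and
\begin{gather*}
\Xi=\nu^2+2\rho\nu+2w(\Lambda-1),\qquad c=PZ+\beta(6p+w),\\
\Theta=2x+3\Lambda+P+\gamma\mu\Pi+Lw\Big(\frac{4h}\Pi-1\Big).
\end{gather*}

\subsection{The sign of $\cR$}

We show that
\begin{equation}
\cR<0\qquad\text{wherever }q\neq0 .
\label{neg}
\end{equation}
The argument is pointwise. It uses only the algebraic relations of section 2.1 and the
inequalities (\ref{hyp}) and (\ref{apriori}).

For $b=0$ we have $\cR=-\nu^2-2-4w+\frac12(1-\tau)(1+\nu)^2<0$. Now let $b\ne0$. With all
other variables fixed, $T$ and $\cR$ are affine in $\tau$. The conditions $j>0$ and $T>0$
confine $\tau$ to
\[
0<\tau<\tau_*=\frac{2w(1+\eps)}{3\kappa^2}=\frac{\rho(1+\eps)}{1-\eps-A}.
\]
So it suffices to prove $\cR(0)<0$, where $T=1+\eps$, and $\cR(\tau_*)<0$, where $T=0$.
The condition $A>0$ implies
\begin{equation}
0<\eps<1,\qquad\tau_*>\rho(1+2\eps),\qquad\zeta\tau_*>\nu+\frac w3 .
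\label{taus}
\end{equation}
For the last inequality put $W=2w/(3\eps)$. Then $p<(1-\eps)W$, and so
$\nu+w/3=p+2\eps W<(1+\eps)W=\zeta\tau_*$.

Let $\eta=p/\nu\in(0,1)$. We will use the relations
\begin{gather*}
\mu=\nu+\gamma,\qquad\Pi=\nu+g,\qquad\beta\nu=-s\gamma,\qquad
L=\frac{\gamma\Pi^2}{2\nu},\qquad P=\frac{\Pi^2}2+L,\\
2\rho P=g\Pi^2,\qquad Lw=\frac{1-\eta}2\,\gamma\Pi^2,\qquad
h\Pi=\Pi+\gamma+\frac{\gamma g}\nu .
\end{gather*}
They give, together with $1/Z=g+bw/Z$,
\begin{align}
\frac\Xi Z&=g(\nu^2+2\rho\nu)+\frac wZ\big[4-bg(g+2s\gamma)\big],\label{Xi}\\
\Theta-g(\nu^2+2\rho\nu)&=8-\frac{x^2}2+4L+\gamma(1-2\nu)+\frac{\gamma^2}2+\gamma^2g
+2s\gamma g^2\nonumber\\
&\quad+(1-\eta)\gamma\Big(2h\Pi-\frac{\Pi^2}2\Big).\label{Th}
\end{align}
Several of the bounds below are affine in $\eta$ at fixed $\nu$ and $\gamma$. These need to
be checked only at $\eta=0$ and $\eta=1$.

\begin{itemize}\item Negative $b$\end{itemize}

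Here $\gamma>0$ and $0<Z<1$. Put $B=1-s\in(0,1)$ and
$v=s\gamma=B\nu=\nu\gamma/(\nu+\gamma)$. Then $\rho=s+v$ and $\eps=\eta B\gamma/g$. Also
\begin{equation}
v\le\gamma,\qquad4v\le\mu,\qquad8v\le\nu+4\gamma,\qquad
-x\beta^2(3p+2w)\le\tfrac34 .
\label{small}
\end{equation}
For the last term of (\ref{R}) we note that
\[
\Delta\equiv\frac AZ-1=\frac{Bp}{s+Bw}\Big(s-\frac{3Bp}{2w}\Big)
\le\min\Big(\eta v,\frac w6\Big).
\]
The inequality $\Lambda^2/(1+\Delta)\ge2(3+\gamma)\Lambda-(3+\gamma)^2(1+\Delta)$ and
the relation $2\nu L=\gamma\Pi^2$ then give
\begin{equation}
4L-\frac{Z\Lambda^2}A\le-9+\gamma^2-\gamma\Big(g\nu+2g^2+\frac{g^3}\nu\Big)
+(3+\gamma)^2\Delta .
\label{lin}
\end{equation}

\emph{The end point $\tau=0$.} By (\ref{Xi}),
$\Xi/Z\ge g(\nu^2+2\rho\nu)+4w+(1-\eta)\gamma g^2$. The terms of $\cR(0)$ with an explicit
factor $\eps$ are at most
\begin{align*}
\eps\big[x(5+2L)-g(\nu^2+2\rho\nu)\big]
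&=\eps\big[-\nu^2+(5-2g)\nu-5-2L+g^2(\gamma+2v)\big]\\
&\le\eta B\gamma^2g(1+2s).
\end{align*}
In (\ref{lin}) we use $(3+\gamma)^2\Delta\le\frac32w+\eta s\gamma^2(6+\gamma)$. The
$\frac32w$ is absorbed by the $4w$ above, and the two terms proportional to $\eta$ add up
to at most $\eta\gamma(6\gamma+\frac32\gamma^2)$. In (\ref{Th}) we use
$2\Pi-\Pi^2/2\le2$ and $2vg^2\le2\gamma+\frac12(2\gamma+\gamma^2)(\nu+\gamma)$.
Altogether,
\begin{align*}
\cR(0)\le-\frac14+\gamma\Big[&1-\frac\gamma2-\frac{\gamma^2}2
-\Big(2+\frac\gamma2\Big)\nu-\frac{g^3}\nu\\
&+\eta\Big(6\gamma+\frac32\gamma^2\Big)
+(1-\eta)\Big(1-\gamma^2+\frac{2\gamma g}\nu\Big)\Big].
\end{align*}
At $\eta=0$ the bracket is at most $2-2\nu-1/\nu<0$, since
$g^3-2\gamma g=g(1+\gamma^2)\ge1$. At $\eta=1$ we use
\[
\Big(2+\frac\gamma2\Big)\nu+\frac{g^3}\nu\ge g\sqrt{2g(4+\gamma)}
\ge\frac75(1+\gamma)(2+\gamma).
\]
The bracket is then at most $-\frac1{10}(18-13\gamma+4\gamma^2)<0$.

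\emph{The end point $\tau=\tau_*$.} From (\ref{alg}) we get
$\rho c\ge\frac12\Pi^2-6\rho v+Lw$. Moreover
$12\rho v\le3\mu(1+\mu/4)\le(1+\mu)^2=\Pi^2$, so $c\ge0$. By (\ref{taus}),
$c\tau_*\ge(1+2\eps)(\frac12\Pi^2-6\rho v)+Lw$. Hence
\[
\cR(\tau_*)\le H_0+\eps H_1+(1-\eta)\gamma(2h\Pi-\Pi^2)+\frac34+4L-\frac{Z\Lambda^2}A,
\]
where
\[
H_0=9-\Pi^2-\gamma\Pi+(4\rho+2)x+6\rho v,\qquad
H_1=(4\rho+5)x+12\rho v-2\Pi^2-2L .
\]
We insert $\rho x=g(\nu-v)-s-v$ and $\rho v\le gv$. By (\ref{small}) and
$2L\ge\gamma(\nu+2\gamma)$, this yields
\begin{align*}
H_1&\le9\nu-5-2(\nu+1)^2<0,\\
H_0&\le6-(\nu-2)^2+4B+\gamma\nu-3\gamma-2\gamma^2+2v(\gamma-1).
\end{align*}
We now use (\ref{lin}) with $\Delta\le\eta v$, together with $2\Pi-\Pi^2\le1$ and
$4B\le1+B/s=1+\gamma/\nu$. This gives
\begin{align*}
\cR(\tau_*)\le&-\frac54+2v(\gamma-1)
-\gamma\Big(5+5\gamma+2\gamma^2+\gamma\nu+\frac{g^3-1}\nu\Big)\\
&+\eta v(3+\gamma)^2+(1-\eta)\gamma\Big(1+2\gamma+\frac{2\gamma g}\nu\Big).
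\end{align*}
At $\eta=0$ this is below $-5/4$, because $v\le\gamma$ and $g^3-2\gamma g\ge1$. At
$\eta=1$ we use $v\le\gamma$ and $g^3-1\ge\gamma(\frac32+\gamma)^2$, which implies
$\gamma\nu+(g^3-1)/\nu\ge\gamma(3+2\gamma)$. The bound is then at most
$-\frac54+\gamma(2-3\gamma^2)<0$.

\begin{itemize}\item Positive $b$ and $\nu\le1$\end{itemize}

For $b>0$ we put $u=-\gamma\in(0,1)$ and $\ell=-L=\frac12b\Pi^2$. Then $\Lambda=3-\ell$,
$\beta\nu=su\ge u$ and $\mu=\nu-u$. From (\ref{taus}) and $\rho+\beta\nu=s$ we obtain,
for any $\nu$,
\begin{equation}
c\tau_*\ge P+\ell+\tfrac13\ell w+6\rho\beta\nu .
\label{ctau}
\end{equation}

Let $\nu\le1$, so that $\rho\ge1$. The condition $A>0$ reads $\eps(2Q+3\rho)<2Q$, and it
implies $\beta^2\nu=\eps(\rho+Q)<Q$. If $\beta\le1$, then $h\beta^2\nu\le\frac12$. If
$\beta\ge1$, then $h\beta^2\nu<Q/2$. In both cases (\ref{apriori}) gives $Q<2$.

Next, $\ell\le\frac12(1-h)(1+h)^2\le\frac{16}{27}$, so $\Lambda>0$ and $\Lambda^2>5$. We have
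\[
-x\beta^2(3p+2w)=2|x|Q(1-A)\le4(1-A),\qquad\frac1A\ge2-A .
\]
The last three terms of (\ref{R}) therefore add up to at most $-\Lambda^2-5\kappa$.
Furthermore, $\Theta-\Lambda^2\le2x+P+\ell w+3\ell$.

\emph{The end point $\tau=0$.} Here $\Xi\ge\nu^2+2\nu+w$, and the right-hand side is at
most $4$. Thus $\Xi/Z\ge\nu^2+2\nu+w-4\kappa$, and
\[
\cR(0)\le-(\nu^2+2)+P+3\ell=-(\nu^2+2)+\tfrac12(3-2h)(1+h\nu)^2<0 .
\]
The last step follows from $(1+h\nu)^2\le(h^2+\frac12)(\nu^2+2)$ and
$(3-2h)(h^2+\frac12)=\frac32+h(1-h)(2h-1)<2$.

\emph{The end point $\tau=\tau_*$.} By (\ref{ctau}) and $w\le1$ we have
$\cR(\tau_*)<6x-6\beta\nu+3\ell$. Since $\ell<1$ and $\ell\le2b\le2\beta$, also
$3\ell\le3(1-\nu)+6\beta\nu$. Hence $\cR(\tau_*)<0$.

\begin{itemize}\item Positive $b$ and $\nu>1$\end{itemize}

Now $0<\rho<1$, and
\[
x\eps=\kappa(1-\rho),\qquad x\beta^2(3p+2w)\ge2(1-\rho)\beta\nu,\qquad h\Pi\ge\mu .
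\]
We will also use $A<1$ and $2\Lambda-1\le\Lambda^2$.

\emph{The end point $\tau=\tau_*$.} The terms with an explicit factor $\eps$ obey
\[
2\rho\eps(2x-P)+x\eps(2\Lambda-1)\le\kappa\rho(2\Lambda-2)+\kappa(1-\rho)(2\Lambda-1)
\le\kappa\Lambda^2 .
\]
With (\ref{ctau}) we therefore get
\[
\cR(\tau_*)\le-\Pi^2+u\Pi+2\ell-\ell^2+(4\rho+2)(x-\beta\nu)
+(1-\eta)u\Big(\frac{\Pi^2}3-2\mu\Big).
\]
Since $|\mu-\nu|<1$, we have $\Pi^2/3-2\mu=\frac13(\mu-2)^2-1\le\frac12(\nu-2)^2$. Next,
$x-\beta\nu\le x-u$ and $\rho(x-u)=g(\nu-s)\le gx$. Finally,
$2\ell=u\Pi+2g\ell/\Pi\le u\Pi+g^2+\ell^2$. It follows that
\begin{align*}
\cR(\tau_*)&\le-\Pi(\Pi-2u)+4gx+2(x-u)+g^2+\tfrac12(\nu-2)^2\\
&=-\tfrac12(\nu-2)^2-2g^2<0 .
\end{align*}

\emph{The end point $\tau=0$.} The bracket in (\ref{Xi}) exceeds $3$, and $\eps<1$ gives
$1/Z>b$. Thus $\Xi/Z\ge g(\nu^2+2\rho\nu)+3(1-\eta)u$. Moreover,
\[
x\eps(2\Lambda-1)-\frac{Z\Lambda^2}A\le-(1+\kappa\rho)\Lambda^2,\qquad
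\kappa\rho=\eta\beta\nu\ge\eta u .
\]
With (\ref{Th}) this gives $\cR(0)\le(1-\eta)E_0+\eta E_1$, where
\begin{gather*}
E_0=E+\tfrac12u(x-u)^2-3u,\qquad E_1=E-u\Lambda^2,\\
E=-1-\tfrac12x^2+2ux+u+\tfrac12u^2+u^2g+2\ell-\ell^2-2\beta\nu(g^2+\beta x).
\end{gather*}
Expanding the square in $E_0$, we find
\[
E_0=-1-2u+\tfrac12u^2(3-u)-\tfrac12gx^2+u(1+g)x+2\ell-\ell^2-2\beta\nu(g^2+\beta x).
\]

Suppose first that $x\le1$. Then $\ell\le\frac14u(3-u)^2\le1$, so $\Lambda\ge2$ and
$E_1<E_0$. The bounds $2\ell-\ell^2\le1$, $ux\le u$ and
$ugx-\frac12gx^2\le\frac12u^2g$ give $E_0\le-ug^2<0$.

Suppose now that $x\ge1$. Then $\beta x=ux/(x+g)\ge u/(1+g)\ge u^2$, and so
\[
2\beta\nu(g^2+\beta x)\ge2u(g^2+u^2)\ge u .
\]
In $E_0$ we use $2\ell-\ell^2\le(1+u)^2-2u\ell$ and $2\ell\ge u(x+1+2g)$, which gives
\[
E_0\le\tfrac12u^2(3-u)-u-\tfrac12g(x-2u)^2<0 .
\]
In $E_1$ we use $2ux-\frac12x^2\le2u^2$ and
$2\ell-\ell^2-u(3-\ell)^2\le1-4u/(1+u)\le1-u(3-u)$, which gives
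\[
E_1\le-u\big(4-\tfrac{17}2u+5u^2\big)<0 .
\]
This completes the proof of (\ref{neg}).

\subsection{Counting the modes}

Let $r_1<\dots<r_m$ be zeros of $d\phi/dr$, and put $r_0=r_H$. For $i=1,\dots,m$ let
$\psi_i$ equal $\psi_*$ on $(r_{i-1},r_i)$ and vanish elsewhere. None of the $\psi_i$ is
identically zero. Each is continuous, because $\psi_*(r_i)=0$ for $i\ge1$.

Near the horizon $b<0$, so $\Lambda>0$, and (\ref{trial}) shows that $rX/N$ increases with
$r$. Thus $X=O(N)$. Since $\dot X/X=O(N^{-2})$, both $\psi_*$ and $d\psi_*/dR^*$ are $O(N)$
and decay exponentially as $R^*\to-\infty$. Hence $\tilde\psi_i=C\psi_i$ belongs to the
Sobolev space $H^1(\mathbb R)$, and an integration by parts produces no boundary terms. By
(\ref{ident}) and (\ref{neg}),
\begin{equation}
\int\Big[\Big(\frac{d\tilde\psi_i}{dR^*}\Big)^2+V\tilde\psi_i^2\Big]dR^*
=\int_{r_{i-1}}^{r_i}\psi_*\cH\psi_*\,\frac{dr}y
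=\int_{r_{i-1}}^{r_i}\frac{Ny}Z\,\cR\,\psi_*^2\,dr<0 .
\label{form}
\end{equation}
The $\tilde\psi_i$ live on disjoint intervals, so the quadratic form of (\ref{schr}) is
negative definite on their $m$-dimensional span. The essential spectrum is $[0,\infty)$.
By the min--max principle \cite[Theorem XIII.1]{RS}, there are at least $m$ negative
eigenvalues. As shown in section 2, each of them gives an unstable mode of the full
linearized field equations.

If $D=0$, we can use the interval $(r_m,\infty)$ as well. Eq.~(\ref{E3}) gives
$(Nr^2\phi')'=O(r^{-4})$, and so $q=O(r^{-4})$ and $\dot q=O(r^{-4})$. At infinity
$\nu,b\to0$ and $Z,A\to1$, so that $\dot X/X\to2$. Hence $\psi_*$ and $\dot\psi_*$ are
$O(r^{-2+o(1)})$. The restriction of $C\psi_*$ to the last interval then lies in $H^1$, the
boundary term at infinity vanishes, and (\ref{form}) holds for it too. This gives $m+1$
negative eigenvalues and completes the proof of the theorem.

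\subsection{Scalarized solutions}

Suppose that $\phi-\phi_\infty$ has $n$ nodes outside the horizon. By Rolle's theorem there
is a critical point between any two consecutive nodes, and another one beyond the last
node. The theorem therefore gives the following statement.

\medskip\noindent\textbf{Corollary 1.} \emph{For every coupling function, a hyperbolic
black hole with $n$ nodes has at least $n$ unstable radial modes.}

\medskip
This applies to the Gaussian and quadratic couplings of \cite{BDKY,Review}, to the quartic
couplings of \cite{MI,Silva2}, and to the couplings used for nonlinear scalarization
\cite{Nonlinear}. It does not matter whether the solution is connected to the Schwarzschild
branch. The additional mode found numerically in \cite{BDKY} is not covered. Such a mode
cannot be guaranteed for all $n$ and $f$, since for $n=0$ its presence depends on the
coupling \cite{BDKY,MI,Silva2}.

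The theorem also restricts solutions without nodes, including those of theories that have
no Schwarzschild branch. Combining it with the sign of $\phi''$ in (\ref{hor}), we obtain a
second statement.

\medskip\noindent\textbf{Corollary 2.} \emph{If a hyperbolic black hole with scalar hair has
no unstable radial mode, then $\phi$ is strictly monotonic and $D\neq0$. Moreover $D$,
$\phi(r_H)-\phi_\infty$ and $f_\phi(\phi(r_H))$ have the same sign.}

\medskip
Let us comment on the assumption (\ref{hyp}). All five functions equal one when $\phi$ is
constant, so it holds on every scalarized branch close to its bifurcation point. It can fail
for strong hair, as happens for the small black holes of the Gaussian model
\cite{BDKY,Axial}. The theorem makes no statement about the modes of such solutions.
However, their perturbation equations are then degenerate or have ghost or gradient
instabilities \cite{KMS1,KMS2}. Thus no excited black hole is both hyperbolic and mode stable.

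\section{Conclusions and outlook}

The stability of black holes in sEGB theory has mostly been examined for one coupling
function at a time. Here we have obtained a restriction that holds for all of them. Each
critical point of the scalar field outside the horizon contributes an unstable radial mode,
and a vanishing scalar charge contributes another. The result holds with the full
backreaction and for hair of any amplitude, throughout the domain where the radial and
axial perturbation equations are hyperbolic.

The search for stable static black holes can therefore be limited to monotonic scalar
profiles, whatever the coupling. Furthermore, stable hair cannot hide from distant
observers by having zero charge. It always has a $1/r$ tail, which is what sources dipole
radiation in binary systems. These conditions are necessary but not sufficient, since
monotonic solutions can still have radial or angular instabilities \cite{BDKY,MMT}.

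Our proof uses the fact that the coupling function is the only source of the scalar field.
A potential or a Ricci coupling \cite{MMT,Parida} adds a second source, and it remains open
whether excited black holes can then be stable. It would also be interesting to find a
corresponding argument for the rotating excited black holes of \cite{Collodel}.

\end{document}
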